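\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Quantum Processing Unit (QPU) Time Prediction with Guaranteed Relative Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Machine learning (ML) can predict the QPU time of about four in five IBM Quantum jobs to within 20\%, but this figure says nothing about the next workload or hardware change. This paper gives online predictors whose accuracy is proved for every job stream, with no bounds on job sizes, running times or coefficients. They compete with all nonnegative combinations of $d$ job features, which may include the outputs of existing ML models. If the combination has $S$ nonzero terms and later coefficient changes in total, a deterministic polynomial-time predictor matches its mean relative error over $n$ jobs up to $O(\sqrt{S\log(dn)/n})$, with the predictor's errors capped at 100\%. If the combination stays a margin $\eps$ inside the 20\% tolerance, the optimal expected number of missed jobs is $\Theta(S\log(d/\eps))$, independent of $n$, and a second predictor attains it. We also show how to learn safety factors, and that the guarantees fail once one coefficient may be negative. The results are theoretical, and no experiments are reported.
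\end{abstract}

\section{Introduction}

Quantum cloud services need to know how long a job will hold a QPU before the job runs. Schedulers, spending limits and the detection of stuck jobs all depend on this estimate. Job sizes differ by orders of magnitude, so the natural measure of quality is relative error. The estimate must also remain useful as backends, runtime options and users change.

Xing et al.\ \cite{xing} built a LightGBM predictor from a dataset of 166,143 IBM Quantum jobs. It places 78\% of sampler and 80\% of estimator test jobs within 20\% of the true time, and a safety factor between 2 and 3 removes nearly all underestimates. Ma and Li \cite{ma} use a graph transformer on circuits. More recently, Mahapatra et al.\ \cite{finops} reproduced the billed usage of 100 jobs on one backend with a three-term timing formula followed by rounding. These results are empirical, and we know of no QPU time predictor with a proved accuracy guarantee. For classical jobs there are online regression methods \cite{gaussier} and conformal time limits \cite{pitot}. Adaptive conformal methods \cite{gibbs} control the frequency of underestimates under drift, but not the accuracy of the estimates.

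General online regression does not fill this gap. Scale-invariant learners \cite{kotlowski,kempka} assume a known Lipschitz constant for the loss. For relative error that constant is the reciprocal of the time being predicted. Gaillard et al.\ \cite{gaillard} asked for regret bounds that depend on neither the size of the features nor the size of the coefficients. Chen et al.\ \cite{chen} recently showed that, for square loss on arbitrary sequences, such bounds exist in dimension one and are impossible in every higher dimension. Timing formulas have extra structure, however: they add nonnegative costs. Nonnegativity is known to remove scale dependence in portfolio selection \cite{cover} and offline least squares \cite{nnls}. We show that it does so for online relative error, in every dimension.

Our first aim is to obtain guarantees for the accuracy measures of \cite{xing}. Theorem~\ref{th:fast} gives a polynomial-time predictor whose mean error approaches that of the best timing formula in hindsight. Theorem~\ref{th:pool} does the same, at a higher computing cost, for the share of jobs within a tolerance. Existing predictors can serve as features, so the benchmark includes each of them and all their recalibrations. Theorem~\ref{th:lower} shows that the rates are optimal or nearly so. Our second aim is to replace hand-chosen safety factors with learned ones.

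Section II describes the setting and the predictors. Section III states and proves the guarantees. Section IV discusses their use and their limitations.

\section{Materials and methods}

\subsection{Materials}

\subsubsection{Job stream}
Jobs $t=1,\dots,n$ arrive in order, with $n\ge2$. The predictor sees features $x_t\in[0,\infty)^d$, outputs an estimate $\theta_t\ge0$, and then observes the QPU time $y_t>0$. The stream is arbitrary. For a randomized predictor it is fixed in advance, and expectations refer to the predictor's own random choices.

Write $r_t=\theta_t/y_t$ and $e_t=|r_t-1|$. Job $t$ is a \emph{miss} at tolerance $\tau$ if $e_t>\tau$. The \emph{accuracy} $A_\tau$ is the share of jobs that are not misses; the headline figures of \cite{xing} are values of $A_{0.2}$. We also use the capped error $\bar e_t=\min\{e_t,1\}$. Its mean is $1-\int_0^1A_\tau\,d\tau$, so it summarizes the whole accuracy profile. A cap is needed because any positive estimate can be followed by an arbitrarily short job.

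\subsubsection{Model}
A \emph{timing formula} is a sequence $w_1,\dots,w_n\in[0,\infty)^d$ that estimates job $t$ by $w_t\cdot x_t$. Put
\[
\rho_t=\frac{w_t\cdot x_t}{y_t},\quad e_t^*=|\rho_t-1|,\quad
S=\sum_{t=1}^n\|w_t-w_{t-1}\|_0,
\]
where $w_0=0$ and $\|\cdot\|_0$ counts nonzero coordinates. We call $S$ the \emph{complexity}. A fixed formula with $s$ terms has $S=s$, and each later change of a coefficient adds one. Formulas are only benchmarks and may be chosen in hindsight. We do not assume that one of them generates the data.

Two choices of features are of particular interest.
\begin{itemize}
\item The features $1$, shots, and shots times depth give the formula of \cite{finops} before rounding. Terms for batches or noise learning can be added.
\item Let $g_t\ge0$ be the output of an existing predictor, such as those of \cite{xing,ma,finops}, possibly retrained over time. The feature $g_t$ with coefficient $1$ reproduces that predictor, with $S=1$.
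\end{itemize}
Any feature can be multiplied by the indicator of a backend, primitive or option, which gives that group of jobs its own coefficient.

\subsection{Methods}

\subsubsection{Encoding of the coefficients}
An \emph{atom} is a pair $j=(i,v)$, where $i$ is a feature and $v\in\{2^k:k\in\mathbb Z\}$ is a candidate scale for its coefficient. Each atom has a weight $\mu_j\in[0,2]$, initially zero. Only positive weights are stored. Fix a step size $\eta\in(0,1/2]$ and set
\[
G=\Big\lceil\log_2\frac{32d}{\eta}\Big\rceil,\qquad
\delta=\frac{\eta^2}{16dG},\qquad \Lambda=\ln\frac2\delta .
\]
On a job with features $x$, atom $j=(i,v)$ proposes the time $b_j=vx_i$. Define
\[
\phi_j(\theta)=1-e^{-\eta b_j/\theta},\qquad H(\theta)=\sum_j\mu_j\phi_j(\theta),
\]
with $\phi_j(0)=1$ if $b_j>0$ and $\phi_j(0)=0$ otherwise.

When all $\eta b_j/\theta$ are small, the equation $H(\theta)=\eta$ is approximately the linear rule $\theta=\sum_j\mu_jb_j$. Unlike that rule, it lets no atom contribute more than its weight, however wrong its scale is.

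\subsubsection{Training of the atom predictor}
Fix a tolerance $\tau\in[0,1)$. Each job is processed as follows.
\begin{enumerate}
\item[a.] If $H(0)\le\eta(1+\eta/4)$, predict $\theta=0$. Otherwise predict any $\theta>0$ with $\eta\le H(\theta)\le\eta(1+\eta/4)$.
\item[b.] Observe $y$ and put $r=\theta/y$. If $|r-1|\le\tau$, go to the next job.
\item[c.] If $r>1$, put $\lambda=-r/(2\max\{1,r-1\})$. If $r<1$, put $\lambda=r/2+\eta$ and raise $\mu_j$ to $\max\{\mu_j,\delta\}$ for every atom in the \emph{window} $\eta y/(8d)\le b_j\le2y$.
\item[d.] Replace every $\mu_j$ by $\min\{2,\mu_j(1+\lambda\phi_j(\theta))\}$.
\end{enumerate}
Note that $|\lambda|\le1$. The window holds at most $G$ atoms per feature, so at most $dGt$ atoms are stored after $t$ jobs.

Step a is a bisection. Suppose $H(0)>\eta(1+\eta/4)$, and let $b_{\min}$ and $b_{\max}$ be the extreme positive proposals of stored atoms. Then $H\ge\eta$ at $\eta b_{\min}/\ln(1+4/\eta)$, and $H\le\eta$ at $H(0)b_{\max}$. The function $H$ is nonincreasing, and $H(\theta/c)\le cH(\theta)$ for $c\ge1$. We may therefore bisect $\ln\theta$ until the endpoints have ratio at most $1+\eta/4$, and return the lower one. The number of arithmetic operations and evaluations of $\exp$ and $\ln$ is polynomial in the input length and $1/\eta$.

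The multiplicative update follows Winnow \cite{littlestone} and its relatives \cite{kivinen,prod}. Creating weights on demand goes back to Blum \cite{blum}, and lower limits on weights were used for tracking by Auer and Warmuth \cite{auer}. The new ingredients are the scale atoms and the implicit prediction through $H$.

\subsubsection{Training of the pool predictor}
The second predictor counts misses directly. Its parameters are $\eta\in(0,1/2]$, $\eps\in(0,1]$ and $R\ge1$. After each prediction it receives $y_t$ and an interval $J_t=[\alpha_t,\beta_t]\subseteq[0,R]$. An estimate \emph{fails} if its ratio to $y_t$ is outside $J_t$. Let $\Gamma=\{(1+\frac{\eps}{2R})^k:k\in\mathbb Z\}$ and
\[
N=2+\frac{4R}{\eps}\ln\frac{2dR}{\eps},\quad
\gamma=\frac{\eta^2}{2dN},\quad \Lambda'=1+\ln\frac1\gamma .
\]
The predictor keeps a weighted pool of vectors, initially the zero vector with weight $1$.
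\begin{enumerate}
\item[a.] Draw $u$ from the pool in proportion to its weight, and predict $u\cdot x_t$.
\item[b.] After observing $y_t$, form the sets
\[V_i=\{v\in\Gamma:\ \eps y_t/(2d)\le vx_{t,i}\le Ry_t\}.\]
\item[c.] Replace each $u$ whose estimate fails by all vectors $u'$ with $u'_i\in\{u_i,0\}\cup V_i$ for every $i$. If $u$ had weight $W$, give $u'$ the weight $We^{-\eta}\gamma^{\|u'-u\|_0}$. Then add the weights of equal vectors.
\end{enumerate}
This is randomized weighted majority \cite{wm} over experts that branch when they err, as in \cite{auerlong,bps}. The sets $V_i$ make the branching independent of the range of the data. Since $\ln(1+z)\ge z/2$ on $[0,1]$, we have $|V_i|+1\le N$.

\subsubsection{Combining with an existing predictor}
Consider two predictors and a loss with values in $[0,1]$. Choosing between them by exponential weights, at rate $\sqrt{8\ln2/n}$, gives expected mean loss at most that of the better one plus $\sqrt{\ln2/(2n)}$ \cite[Theorem 2.2]{cbl}. We call this standard step \emph{guarding}. It applies both to misses and to capped error.

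\section{Results}

\subsection{Predicting QPU time}

\begin{theorem}\label{th:fast}
Let $U$ be the set of jobs that the atom predictor misses at tolerance $\tau$. For every stream and every timing formula of complexity $S$,
\begin{equation}\label{eq:main}
\sum_{t\in U}\bar e_t\le\sum_{t\in U}e_t^*+3\eta|U|+\frac{4\Lambda S}{\eta}.
\end{equation}
In particular, the following hold.

(a) For $S\ge1$, $\tau=0$ and $\eta=\min\{\frac12,\sqrt{S\ln(dn)/n}\}$,
\[
\frac1n\sum_{t=1}^n\bar e_t\le\frac1n\sum_{t=1}^ne_t^*+O\Big(\sqrt{S\log(dn)/n}\Big).
\]

(b) For $0<\eps\le\tau$ and $\eta=\eps/6$, we have $\Lambda=O(\log(2d/\eps))$ and
\[
|U|\le\frac{48\Lambda S}{\eps^2}+\frac2\eps\sum_{t=1}^n\max\{0,e_t^*-(\tau-\eps)\}.
\]
\end{theorem}

\begin{proof}
For a vector $w\ge0$, write each positive coordinate as $w_i=a_iv_i$, where $v_i$ is a power of two and $a_i\in[1,2)$. Call $j(i)=(i,v_i)$ a \emph{target atom}, and define
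\[
\Phi=\sum_j\mu_j+\sum_{i:\,w_i>0}a_i\ln\frac{2}{\max\{\mu_{j(i)},\delta\}} .
\]
Between jobs, each term of the second sum lies in $[0,2\Lambda]$. Hence $\Phi\ge0$, and replacing $w_{t-1}$ by $w_t$ raises $\Phi$ by at most $2\Lambda\|w_t-w_{t-1}\|_0$. Initially $\Phi=0$. Inequality \eqref{eq:main} therefore follows if each update, with $w=w_t$ held fixed, lowers $\Phi$ by at least
\begin{equation}\label{eq:drop}
\frac\eta2\,(\bar e_t-e_t^*-3\eta).
\end{equation}
We drop the index $t$. Truncation at $2$ cannot raise $\Phi$, since $\mu-a\ln\mu$ increases on $[2,\infty)$ for $a<2$. So we may ignore it.

\emph{Overestimates.} Let $r>1$ and $\kappa=-\lambda\in(0,1]$. Here $\theta>0$, so the first sum falls by $\kappa H(\theta)\ge\kappa\eta$. By convexity of the exponential,
\[
1-\kappa\phi_j(\theta)=1-\kappa+\kappa e^{-\eta b_j/\theta}\ge e^{-\kappa\eta b_j/\theta}.
\]
Thus $\max\{\mu_j,\delta\}$ is multiplied by at least $e^{-\kappa\eta b_j/\theta}$. The second sum rises by at most $\sum_i a_i\kappa\eta b_{j(i)}/\theta=\kappa\eta\rho/r$. The net decrease is at least
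\[
\frac{\kappa\eta(r-\rho)}{r}
=\frac\eta2\cdot\frac{(r-1)+(1-\rho)}{\max\{1,r-1\}}
\ge\frac\eta2(\bar e-e^*).
\]

\emph{Underestimates.} Let $r<1$, so that $\bar e=1-r$. Step c adds total weight at most $dG\delta=\eta^2/16$, which step d at most doubles. Using $r+2\eta\le2$, the first sum rises by at most
\begin{equation}\label{eq:mass}
\lambda\eta\Big(1+\frac\eta4\Big)+\frac{\eta^2}{8}\le\frac\eta2\Big(r+\frac{11\eta}{4}\Big).
\end{equation}

Let $I$ be the set of features whose target atom is in the window, and put $q=\min\{1,\sum_{i\in I}w_ix_i/y\}$. We claim that
\begin{equation}\label{eq:q}
q\ge1-e^*-\eta/4.
\end{equation}
If $\rho\ge2$, the right side is negative. If $\rho<2$, every target atom has $b_{j(i)}\le w_ix_i<2y$. A target atom outside the window then has $w_ix_i\le2b_{j(i)}<\eta y/(4d)$. So $q\ge\min\{1,\rho-\eta/4\}$, which gives \eqref{eq:q}.

Let $\psi(b)=\ln(1+\lambda(1-e^{-\eta b/\theta}))$, with the same convention at $\theta=0$ as for $\phi_j$. Step c does not change the second sum. In step d, the term of each $i\in I$ falls by $a_i\psi(b_{j(i)})$, and no other term rises. The function $\psi$ is concave and nondecreasing with $\psi(0)=0$. It is therefore subadditive and satisfies $a\psi(b)\ge\psi(ab)$ for $a\ge1$. So the second sum falls by at least
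\[
\psi\Big(\sum_{i\in I}w_ix_i\Big)\ge\psi(qy).
\]
For $q>0$, the inequalities $1-e^{-z}\ge z/(1+z)$ and $\ln(1+z)\ge z/(1+z)$ give
\[
\psi(qy)\ge\frac{\lambda\eta q}{r+(1+\lambda)\eta q}\ge\frac{\lambda\eta q}{r+2\eta}=\frac{\eta q}{2}.
\]
This also holds when $r=0$, and $\psi(qy)\ge\eta q/2$ is trivial when $q=0$. Subtracting \eqref{eq:mass} and using \eqref{eq:q} gives \eqref{eq:drop}.

For (a), jobs outside $U$ have zero error and $\Lambda=O(\log(dn))$. If $\eta=1/2$, the claim is trivial because $\bar e_t\le1$. For (b), substitute $\bar e_t>\tau$ for $t\in U$ in \eqref{eq:main} and rearrange.
\end{proof}

The predictor in (b) needs to know neither $S$ nor $n$. If some formula of complexity $S$ always stays within $\tau-\eps$, the number of misses is bounded for all time.

\subsection{QPU time prediction accuracy}

In Theorem~\ref{th:fast}, a job that the formula predicts badly is charged according to the size of the error. The pool predictor pays only a bounded amount for such a job. It also improves the dependence on $\eps$.

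\begin{theorem}\label{th:pool}
Let $M$ be the number of failures of the pool predictor. For every stream and every timing formula of complexity $S$,
\[
\E M\le\frac{L+2S\Lambda'/\eta}{1-\eta},
\]
where $L$ is the number of jobs with $\rho_t\notin[\alpha_t+\eps,\beta_t]$.
\end{theorem}

\begin{proof}
The pool does not depend on the random draws. Let $p_t$ be the share of its weight that fails on job $t$, so that $\E M=\sum_tp_t$. The replacements of a vector of weight $W$ have total weight at most
\[
We^{-\eta}(1+\gamma N)^d\le We^{-\eta+\eta^2/2}\le W(1-\eta+\eta^2).
\]
The final weight of the pool is thus at most $e^{-(\eta-\eta^2)\E M}$.

We now follow one line of descent from the zero vector. Let $[w]$ be the largest element of $\Gamma$ not exceeding $w$, with $[0]=0$. If the current vector $u$ does not fail, keep it. If it fails on one of the $L$ exceptional jobs, follow the replacement $u'=u$. If it fails on any other job, \emph{repair} it by following
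\[
u'_i=\begin{cases}
[w_{t,i}]&\text{if $[w_{t,i}]\in V_i$ or $u_i=[w_{t,i}]$},\\
0&\text{otherwise.}
\end{cases}
\]
This is one of the replacements in step c.

On a repair job, $\rho_t\le R$. Rounding the coefficients to $\Gamma$ therefore loses at most $\frac{\eps}{2R}\rho_ty_t\le\eps y_t/2$. Also $[w_{t,i}]x_{t,i}\le Ry_t$ for every $i$, so each coordinate set to zero loses less than a further $\eps y_t/(2d)$. It follows that
\[
u'\cdot x_t/y_t\in[\rho_t-\eps,\rho_t]\subseteq J_t.
\]
Since $u$ failed, $u'\ne u$.

Consider a maximal period during which $w_{t,i}$ is constant. Repairs change coordinate $i$ at most twice in that period: once to zero, and once to $[w_{t,i}]$, where it stays. They never change it before the first time that $w_{t,i}>0$. So there are at most $2S$ coordinate changes, and hence at most $2S$ repairs. The final weight of this line is at least $e^{-\eta(L+2S)}\gamma^{2S}$. Comparing the two weight bounds gives $(\eta-\eta^2)\E M\le\eta L+2S\Lambda'$.
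\end{proof}

The pool can be exponentially large in $d$. If we compare only with formulas that have at most $s$ terms at any time, the proof is unaffected by discarding vectors with more than $s$ nonzero coordinates. The pool then holds at most $(1+dNt)^s$ vectors, which is polynomial for fixed $s$.

\begin{corollary}\label{cor:acc}
Let $0<\eps\le\tau<1$ and $S\ge1$. Run the pool predictor with $J_t=[1-\tau,1+\tau]$ and $R=1+\tau$.

(a) If a formula of complexity $S$ has $e_t^*\le\tau-\eps$ on every job, then $\eta=1/2$ gives at most $8S\Lambda'=O(S\log(2d/\eps))$ expected misses.

(b) Let $A^*$ be the best accuracy at tolerance $\tau-\eps$ among formulas of complexity at most $S$. Let $A_\tau(g)$ be the accuracy of any existing predictor $g$. With a suitable $\eta$ and guarding by $g$,
\[
\E A_\tau\ge\max\{A_\tau(g),\,A^*-\Delta\}-\sqrt{\frac{\ln2}{2n}},
\]
where $\Delta=O(\sqrt{S\log(dn/\eps)/n})$.
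\end{corollary}

\begin{proof}
A job with $e_t^*\le\tau-\eps$ is not counted in $L$, which gives (a). For (b), Theorem~\ref{th:pool} gives $\E M\le L+2\eta n+4S\Lambda'/\eta$. Take $\eta=\min\{\frac12,\sqrt{S\ln(dn/\eps)/n}\}$. Then apply the guarding bound conditionally on the draws from the pool.
\end{proof}

Part (b) is the comparison with \cite{xing} and later predictors. On any stream of 166,143 jobs, the guarded predictor is at most 0.15 percentage points behind $g$ in expectation. It is ahead whenever some formula beats $g$ by more than the two vanishing terms.

The gain can be large. Suppose that, from some job onwards, the times of a backend are multiplied by $c\notin[2/3,3/2]$. A model $g$ trained before the change then misses \emph{every} later job that it would have predicted within 20\%. The formula that uses $g_t$ before the change and $cg_t$ after it has $S=2$ and keeps all the original relative errors. The pool predictor therefore retains the original accuracy, up to $\eps$ in the tolerance and the vanishing terms. It is told neither $c$ nor the date of the change.

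For a numerical instance of (a), take $d=S=3$, $\tau=0.2$ and $\eps=0.1$, so that $N<208$ and $\Lambda'<9.52$. If some three-term formula is always within 10\%, the expected number of jobs outside 20\% is below 229, however long the stream. Each job on which the formula is not within 10\% adds at most two to this bound.

\subsection{Limits on the attainable accuracy}

The lower bounds use mistake trees \cite{littlestone} with repeated random labels \cite{bps}. For $d\ge2$ and $1\le s\le d$, put
\[
k=\min\{s,\lfloor d/2\rfloor\},\quad m=\lfloor\log_2(d-k+1)\rfloor,\quad D=km.
\]
Since $k\ge s/3$ and $m\ge\max\{1,\log_2d-2\}$, we have $D\ge\frac19s\log_2d$.

\begin{theorem}\label{th:lower}
Let $0<\eps<\tau\le1/2$ and $\sigma=\tau-\eps$. The following hold for every predictor, randomized or not.

(a) There are a stream and a fixed formula with at most $s$ terms such that $e_t^*\le\sigma$ on every job, while the expected number of misses at tolerance $\tau$ is at least
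\[
\tfrac12\max\big\{D,\ s\lfloor\log_3(\sigma/(5\eps))\rfloor\big\}.
\]

(b) For every $n\ge D$ there are a stream and a fixed formula with at most $s$ terms such that $\E\sum_t\bar e_t-\sum_te_t^*\ge\sqrt{nD}/8$.

(c) If one coefficient may be negative, then already for $d=2$ and every $n$ there is a stream on which a fixed formula has $e_t^*\le\sigma$ throughout, while the expected number of misses is at least $n/2$.
\end{theorem}

\begin{proof}
We construct random streams that do not depend on the predictions. Averaging then gives a fixed stream.

\emph{Basic construction.} Fix $B>1$ and $\nu>0$, and let $Q=1+B/\nu$. Phase $l=1,\dots,k$ selects a feature $i_l$. It starts with $2^m$ candidates different from $i_1,\dots,i_{l-1}$ and has $m$ stages. A stage splits the candidates into equal halves. Its feature vector equals $BQ^l$ on one half, $Q^l$ on the other, and zero elsewhere. A value $z\in\{1,B\}$ is chosen, and the half with entries $zQ^l$ is kept. The last remaining candidate is $i_l$.

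Set $w_{i_l}=Q^{-l}$, and set all other coefficients to zero. In any stage of phase $l$, earlier selected features contribute nothing and $i_l$ contributes $z$. Later ones contribute at most $B/(Q-1)=\nu$. So, for all choices of $z$ in the $D$ stages, each stage satisfies
\begin{equation}\label{eq:tree}
z\le w\cdot x\le z+\nu .
\end{equation}

\emph{Part (a).} Take $B=4$ and $\nu=\sigma$. Use one job per stage, with $y=z$ chosen by a fair coin. No estimate is within $\tau$ of both $1$ and $4$, so each job is missed with probability at least $1/2$. By \eqref{eq:tree}, $e^*\le\sigma$.

For the second bound, treat $s$ features one after another, using unit vectors as $x$. Keep an interval of possible coefficients, initially $[1,1+\sigma]$. Let $[a,a']$ and $[b',b]$ be its left and right thirds. By a fair coin, either output $y^-=a'/(1+\sigma)$ and keep the left third, or output $y^+=b'/(1-\sigma)$ and keep the right third. Every retained coefficient has $\rho\in[1,1+\sigma]$ in the first case and $\rho\in[1-\sigma,1]$ in the second.

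Since $y^-\le1$ and $y^+\le3$, avoiding a miss requires $\theta\le a'+\eps$ in the first case and $\theta\ge b'-3\eps$ in the second. These are incompatible when $b'-a'\ge5\eps$. On the $p$th job for this feature, $b'-a'=\sigma3^{-p}$, which gives the bound.

\emph{Part (b).} Take $B=2$ and repeat the feature vector of each stage $h=\lfloor n/D\rfloor$ times. Draw the times independently, with $y=1$ with probability $1/3$ and $y=2$ otherwise. An estimate in $[1,2]$ has expected capped error exactly $1/3$, and estimates outside $[1,2]$ do no better.

Let $h/3+Z$ be the number of jobs in the stage with $y=1$. The constant estimate $2$ has total error $h/3+Z$, and the estimate $1$ has total error $h/3-Z/2$. After the stage, choose $z$ to be the better of the two. Its expected total error is $h/3-\frac34\E|Z|$. We have $\E Z^2=2h/9$ and $\E Z^4\le3(\E Z^2)^2$, so H\"older's inequality gives
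\[
\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge\sqrt{2h/27}.
\]
Fill the remaining $n-Dh$ jobs with jobs on which $w$ is exact. By \eqref{eq:tree}, the expected difference is at least $D\sqrt{h/24}-n\nu$. Since $h\ge n/(2D)$, this exceeds $\sqrt{nD}/8$ for small $\nu$.

\emph{Part (c).} Take $w=(1,-a)$ and keep an interval $[a_0,a_1]$ of possible values of $a$, initially $[0,1]$. Present $x_2=(3+\sigma)/(a_1-a_0)$ and $x_1=1+a_1x_2$. As $a$ ranges over the interval, $w\cdot x$ ranges over $[1,4+\sigma]$. Choose $y\in\{1,4\}$ by a fair coin, and keep the subinterval on which $w\cdot x\in[y,y+\sigma]$. It has positive length, so the process continues. Each job is missed with probability at least $1/2$.
\end{proof}

For $d\ge2$, a fixed tolerance such as 20\%, and $\eps\le\tau/2$, part (a) and Corollary~\ref{cor:acc}(a) show that the optimal expected number of misses against $s$-term formulas is
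\[
\Theta\big(s\log(d/\eps)\big).
\]
For fixed $\eps$, the atom predictor attains this order deterministically and in polynomial time. By part (b), Theorem~\ref{th:fast}(a) is optimal up to a factor $O(\sqrt{\log(dn)/\log d})$, which is a constant when $n$ is polynomial in $d$. Part (c) is the counterpart in our setting of the impossibility result of \cite{chen}.

\subsection{Calculation of the safety factor}

Every job that is not a miss at tolerance $\tau$ satisfies
\[
y_t\le\frac{\theta_t}{1-\tau}\le\frac{1+\tau}{1-\tau}\,y_t .
\]
At $\tau=0.2$, a safety factor of $1.25$ thus covers the job and reserves at most $1.5$ times its length. The number of exceptions is bounded by Theorem~\ref{th:fast}(b) or Corollary~\ref{cor:acc}.

When no formula is that accurate, the time limit itself can be learned. Fix $K\ge1$. For a limit equal to $r$ times the true time, define the cost
\[
C(r)=\begin{cases}1,&r<1,\\ \min\{1,(r-1)/K\},&r\ge1.\end{cases}
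\]
An underestimate then costs as much as an unused reservation of $K$ times the length of the job.

\begin{corollary}
For every $S\ge1$, the pool predictor can be run so that, for every stream and every formula of complexity at most $S$,
\[
\frac1n\E\sum_tC(r_t)\le\frac1n\sum_tC(\rho_t)+O\Big(\sqrt{S\log(dnK)/n}\Big).
\]
\end{corollary}

\begin{proof}
Take $R=1+K$, $\eps=1/n$ and $J_t=[1,1+K\xi_t]$. Here the $\xi_t$ are independent, uniform on $[0,1]$, and drawn after the predictions. Given $r_t$, the probability of failure is $C(r_t)$.

Apply Theorem~\ref{th:pool}, conditionally on the $\xi_t$, to the formula $(1+\eps)w_t$. If $1\le\rho_t<1+K$, job $t$ is counted in $L$ with probability at most
\[
\frac{(1+\eps)\rho_t-1}{K}\le C(\rho_t)+2\eps .
\]
Otherwise $C(\rho_t)=1$. Hence $\E L\le\sum_tC(\rho_t)+2$. Finally, take $\eta=\min\{\frac12,\sqrt{S\ln(dnK)/n}\}$.
\end{proof}

Xing et al.\ observe that safety factors should be tailored to each primitive. Take as features the LightGBM output multiplied by the indicator of each pair of backend and primitive. The learned limits then compete with the best such table of safety factors in hindsight, including tables that change over time.

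\section{Discussion}

The accuracy of earlier QPU time predictors was measured on particular datasets. The predictors in this paper have guarantees on every stream. After guarding, they lose at most a vanishing amount against a given existing model, and they approach the best nonnegative combination of models and physical cost terms. The bounds are logarithmic in the number of features, so many candidate terms can be offered. The price of a changed coefficient does not depend on the size of the change.

We have not tested the predictors on IBM Quantum data, and we claim no measured figure in place of the 78\% and 80\% of \cite{xing}. The actual gain depends on how good the best formula is on that workload. The constants in Theorem~\ref{th:fast} are also conservative. For $n=166{,}143$, $d=43$, $S=1$ and $\eta=0.0125$, its additive term in the mean error is about $0.074$. Guarding is therefore advisable at this scale. The pool predictor is practical only for formulas with few terms.

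Queueing delays can be handled by a standard reduction \cite{joulani}. If at most $P$ earlier jobs are unfinished when a prediction is made, run $P+1$ copies and give each job to a copy that is not waiting. Restricting a formula to a subsequence does not increase its complexity, so Theorems~\ref{th:fast} and~\ref{th:pool} hold with $(P+1)S$ in place of $S$. Jobs that are stopped before their time is known are not covered.

Further work should treat such jobs and evaluate the predictors on production traces. It also remains open whether the optimal $O(s\log(d/\eps))$ miss bound can be reached in polynomial time when $s$ and $1/\eps$ both grow.

\end{document}
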